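\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title{Cyclic Points of Prime Degree on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rawson proved that, in genus at least 5, almost all cyclic cubic points of a curve are fibres of degree 3 morphisms. We extend this to cyclic points of every odd prime degree $p$, with the optimal bound on the genus: it must exceed $4$ for $p=3$, $7$ for $p=5$, and $(p-1)(p-2)/2$ for $p\geq7$. We also give an unconditional criterion for a genus 4 curve to have infinitely many cyclic cubic points.
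\end{abstract}

\maketitle

\section{Introduction}
Fix an odd prime $p$, a number field $K$, and a curve $X/K$ of genus $g\geq2$. A \emph{cyclic point of degree $p$} is a closed point of $X$ whose residue field is Galois of degree $p$ over $K$. Such points can be found among the fibres of a degree $p$ morphism $f:X\to Y$. The fibres in question are governed by the \emph{resolvent curve} $Y_f$ (Definition~\ref{resolvent}), which for $p=3$ is obtained from $Y$ by taking a square root of the discriminant of $f$. We call $f$ \emph{admissible} if $Y_f$ is $\PP^1$ or an elliptic curve of positive rank. The same is then true of $Y$.

Building on work of Derickx and Najman \cite{DN}, Rawson showed that for $p=3$ and $g\geq5$, admissible morphisms account for all but finitely many cyclic points \cite[Theorems 1.1 and 4.1]{Raw24}. He obtained the same existence criterion in genus 4 when the Jacobian contains no elliptic curve, and gave a counterexample in genus 3. It turns out that his hypothesis in genus 4 cannot be removed.

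\begin{example}\label{ex4}
Let $K=\QQ(\zeta_3)$, and let $X\subset\PP^1\times\PP^1$ be the genus 4 curve
$$8u^3w^3+u^3+w^3+3uw^2=1.$$
The elliptic curve $y_1^3=x^3-x+1$ has positive rank. For a rational point $(x,y_1)$ with $x\neq0$, put $y_2=\sqrt[3]{2-y_1^3}$. Then $\left(\frac{y_1+y_2}{2},\frac{y_1-y_2}{2x}\right)$ lies on $X$, and this gives infinitely many cyclic cubic points. However, $X$ has no admissible morphism of degree 3 (see Proposition~\ref{sharp3}).
\end{example}

Our main result finds, for every $p$, the last genus in which there are infinite families that do not come from morphisms. Set
$$g_3=4,\qquad g_5=7,\qquad g_p=\frac{(p-1)(p-2)}{2}\quad\text{for }p\geq7.$$

\begin{theorem}\label{main}
Suppose $g>g_p$. Then there is a finite, possibly empty, set of admissible degree $p$ morphisms from $X$ whose fibres include all but finitely many cyclic points of degree $p$. In particular, $X$ has infinitely many cyclic points of degree $p$ if and only if it has an admissible morphism of degree $p$.
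\end{theorem}

The case $p=3$ is Rawson's theorem. No value of $g_p$ can be lowered.

\begin{theorem}\label{sharp}
For every odd prime $p$, the conclusion of Theorem~\ref{main} fails for some curve of genus $g_p$ over a number field. For $p\neq5$, there is a curve of genus $g_p$ over $\QQ(\zeta_p)$ with infinitely many cyclic points of degree $p$ and no admissible morphism of degree $p$.
\end{theorem}

For $p\geq7$ these examples are plane curves. Excluding certain plane models roughly halves the bound.

\begin{theorem}\label{refined}
Let $p\geq5$ and $g>(p^2+3)/4$. Suppose there is no $P\in X(\bar K)$ for which $|pP|$ is base-point-free of dimension at least 2. Then the conclusion of Theorem~\ref{main} holds.
\end{theorem}

Sometimes finiteness can be read off from the genus alone.

\begin{corollary}\label{congruence}
If $g>g_p$ and $X$ has infinitely many cyclic points of degree $p$, then $g$ is congruent modulo $(p-1)/2$ to $1$, or to $-e$ for a positive divisor $e$ of $p-1$. For instance, every curve with $g\geq47$ and $g\equiv2\pmod5$ has finitely many cyclic points of degree 11.
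\end{corollary}

For cubic points, the criterion extends to all curves of genus 4 once double covers are allowed.

\begin{theorem}\label{genus4}
Suppose $g\geq4$. Then $X$ has infinitely many cyclic cubic points if and only if there is a morphism of curves $Z\to X$ of degree 1 or 2 such that $Z$ has an admissible morphism of degree 3.
\end{theorem}

All of the above is unconditional. In genus 3 we prove a weaker criterion under the Bombieri--Lang conjecture (Theorem~\ref{genus3}), and we do not treat genus 2. For $p=5$, we do not know whether the last sentence of Theorem~\ref{main}, taken alone, holds in genus 7.

The closest results beyond degree 3 are as follows. If $d$ is the least degree in which $X$ has infinitely many points, Kadets and Vogt obtain a morphism explaining infinitely many of them once $g$ exceeds a bound of size about $3d^2/4$ \cite{KV}. Khawaja and Siksek study the Galois groups of primitive points whose degree is small compared with the genus \cite{KS}. Dolorfino gives a criterion for the infinitude of solvable quintic points when $g\geq12$ \cite{Dol}. Viray and Vogt show that a pointless curve of rank 0 has finitely many cyclic points of each sufficiently large prime degree \cite{VV}.

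With no condition on the Galois group, the construction of Debarre and Fahlaoui \cite{DF} gives families of degree $p$ points, not coming from morphisms, up to genus $p(p-1)/2+1$. The central step here is to show that for $p\geq5$, in the range of Theorem~\ref{refined}, each such family contains only finitely many cyclic points.

\subsection{Outline}
Section~\ref{secmaps} describes admissible morphisms. Section~\ref{secab} shows that in large genus an abelian variety of degree $p$ divisors comes from a morphism defined on $X$ or on a double cover of $X$. Section~\ref{secdouble} restricts the double covers, using Fuchsian groups. Section~\ref{secmain} proves Theorems~\ref{main} and~\ref{refined}, Section~\ref{seccubic} deals with cubic points, and Section~\ref{secsharp} completes the proof of Theorem~\ref{sharp}.

\subsection{Conventions}
Curves are smooth, projective and geometrically integral, except that a resolvent curve may be geometrically reducible. Admissible morphisms, and the covers in Theorems~\ref{genus4} and~\ref{genus3}, are defined over $K$. We fix an embedding $\bar K\subset\CC$, and work over $\CC$ in Sections~\ref{secab} and~\ref{secdouble}. The image of $\Sym^pX$ in $\Pic^pX$ is written $W^{(p)}_X$. By Faltings' Theorem we mean the Mordell conjecture, together with its generalisation \cite{Fal}: an irreducible subvariety of an abelian variety with dense rational points is a translate of an abelian subvariety.

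\section{Admissible morphisms}\label{secmaps}
We begin by extending the discriminant curve of \cite[Section 2]{Raw24} to degree $p$.

\begin{defn}\label{resolvent}
Let $f:X\to Y$ have degree $p$. Let $\hat X\to Y$ be its Galois closure over $K$, with group $G\leq S_p$, and let $C\leq G$ have order $p$. The \emph{resolvent curve} of $f$ is $Y_f=\hat X/C$.
\end{defn}

Since $C$ is a Sylow subgroup, its choice is immaterial.

\begin{lemma}\label{fibres}
Infinitely many fibres of $f$ over $Y(K)$ are cyclic points of degree $p$ if and only if $f$ is admissible.
\end{lemma}
\begin{proof}
A point $y\in Y(K)$ outside the branch locus lifts to $Y_f(K)$ exactly when its decomposition group fixes a point of $G/C$, that is, has order $1$ or $p$. Order $p$ means that the fibre is a cyclic point. Order $1$ means that it consists of rational points, which happens finitely often. So there are infinitely many cyclic fibres if and only if $Y_f(K)$ is infinite. Now apply Faltings' Theorem.
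\end{proof}

\begin{proposition}\label{structure}
Let $g\geq3$, and let $f:X\to Y$ be admissible of degree $p$, with $t$ totally ramified points over $\bar K$. Then its geometric monodromy group is a subgroup of $\AGL_1(\FF_p)$, of order $pr$ say, and
$$2g-2\leq t(p-1),\qquad g=g(Y)+t\,\frac{p-1}{2}+\frac{p-1}{r}\,\bigl(g(Y_f)-1\bigr).$$
If $g(Y)=1$, then every ramification point of $f$ is totally ramified.
\end{proposition}
\begin{proof}
The covers $X$ and $Y_f$ of $Y$ are geometrically integral, of coprime degrees. Hence $\hat X$ is geometrically integral, and $G$ is the geometric monodromy group. Let $\nu$ be the number of conjugates of $C$. A cyclic subgroup of $S_p$ containing $C$ equals $C$, so $C$ has $t|G|/(p\nu)$ fixed points on $\hat X$. Riemann--Hurwitz for $\hat X\to X$ and $\hat X\to Y_f$ gives
$$\frac{|G|}{p}(2g-2)\leq2g(\hat X)-2\leq(p-1)\frac{t|G|}{p\nu}.$$
Thus $\nu(2g-2)\leq t(p-1)\leq2g-2+2p$. As $g\geq3$ and $\nu\equiv1\pmod p$, we get $\nu=1$, so $G\leq\AGL_1(\FF_p)$.

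Each non-trivial inertia group other than $C$ has order $e_i$ dividing $r$, and acts freely on $p-1$ of the $p$ sheets. With $\epsilon=\sum(1-1/e_i)$, we have
$$2g-2=p(2g(Y)-2)+(p-1)(t+\epsilon),\qquad 2g(Y_f)-2=r(2g(Y)-2+\epsilon).$$
Eliminating $\epsilon$ gives the formula. If $g(Y)=1$, the second equation forces $\epsilon=0$.
\end{proof}

Cyclic points can also be inherited from a cover.

\begin{lemma}\label{push}
If $Z\to X$ is a non-constant morphism of curves over $K$ and $Z$ has an admissible morphism of degree $p$, then infinitely many of its fibres push forward to distinct cyclic points of degree $p$ on $X$.
\end{lemma}
\begin{proof}
The image of a cyclic point of degree $p$ is rational or has the same residue field. Use Lemma~\ref{fibres} and the finiteness of $X(K)$.
\end{proof}

\section{Abelian varieties in $W^{(p)}_X$}\label{secab}
By a \emph{transitive family} we mean an irreducible closed subvariety $V\subset\Sym^pX$ of positive dimension, with reduced general member, whose incidence variety $I=\{(D,x):D\in V,\ x\in D\}$ is irreducible. No point of $X$ lies on every member of such a family. The monodromy group of $I\to V$ is transitive of prime degree, and hence primitive.

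\begin{theorem}\label{families}
Let $V$ be a transitive family whose image $A\subset W^{(p)}_X$ is a translate of a non-zero abelian variety $A_0$. If $g>(p^2+3)/4$, then $V\to A$ is an isomorphism of genus 1 curves, and $I\to X$ has degree at most 2.
\end{theorem}

The proof follows the strategy of Abramovich--Harris \cite{AH} and Kadets--Vogt \cite{KV}, which is to estimate the growth of the systems $|nD|$. We cannot quote their results, since we need a sharper estimate and allow $X$ to have infinitely many points of lower degree.

Over the open subset of $A$ where $h^0$ is minimal, the complete linear systems form a projective bundle. Its closure contains $V$ and is again a transitive family: over the smooth open set of reduced divisors in the bundle, the incidence cover is \'etale, and it is connected because its restriction to $V$ is. So we may assume that $V$ is this closure. If $\dim V=1$, then $V\to A$ is now an isomorphism, and we let $m$ be the degree of $I\to X$.

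\emph{Until the theorem is proved, we assume that $\dim V\geq2$ or $m\geq3$,} and aim to bound $g$. Replace $V$ by its normalisation. For $x\in X$, let $V_x$ be the pullback to $V$ of the ample divisor $x+\Sym^{p-1}X$. It is ample, and is supported on the members containing $x$. Fix a general $D\in V$.

\begin{lemma}\label{inequiv}
If $x,y\in D$ are distinct, then $V_x\not\sim V_y$.
\end{lemma}
\begin{proof}
The morphism $\psi:X\to\Pic V$, $x\mapsto\mathcal O(V_x)$, is non-constant, since otherwise the seesaw principle would make $A$ a point. If the lemma fails, primitivity shows that a general member of $V$ lies in a fibre of $\psi$. Then $\dim V=1$, and there is a non-constant map $A\to B=\Pic^mA$ with $I\subset A\times_BX$. This map of genus 1 curves is the quotient by a finite group of translations. Therefore $I\to X$ is a torsor under the subgroup preserving the component $I$. Distinct points of $A$ give distinct divisors, so this subgroup is trivial. Hence $m=1$, a contradiction.
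\end{proof}

For $n\geq1$, let $A_n=A+\dots+A\subset\Pic^{np}X$. For $n\geq0$, let $h_n$ be the generic value of $h^0$ on $A_n$. Then $c_n=h_n-h_{n-1}$ is the dimension of the image $U(M)$ of $H^0(X,M)\to M|_D$, for general $M\in A_n$. We have $h_0=0$ and $c_1\geq1$, and Riemann--Roch gives
\begin{equation}\label{genussum}
g-1=\sum_{n\geq1}(p-c_n).
\end{equation}

\begin{proposition}\label{growth}
For all $n\geq1$, we have $c_{n+1}\geq\min(p,c_n+2)$.
\end{proposition}
\begin{proof}
Suppose that $c_{n+1}<p$ and $c_{n+1}\leq c_n+1$. For $N\in A_n$, let $\alpha_N:V\to A_{n+1}$ be the surjection $D'\mapsto N(D')$. For closed subsets $T\subset V$ and $B\subset A_{n+1}$ and general $N$, the transversality of a general translate gives
\begin{equation}\label{kleiman}
\dim(T\cap\alpha_N^{-1}B)\leq\dim T-\operatorname{codim}B.
\end{equation}
A \emph{circuit} will mean a minimal subset of $D$ that fails to impose independent conditions on $H^0(X,M)$ for general $M\in A_{n+1}$. Circuits exist because $c_{n+1}<p$.

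\emph{Step 1: each circuit $S$ gives a pencil on $V$.} For general $M$ there is a relation $\sum_{x\in S}\lambda_x(M)s(x)=0$ valid for all $s\in H^0(X,M)$. It is unique up to scaling, and no coefficient is zero. We regard $\lambda_x$ as a rational section of $\mathcal P_x^{-1}$, where $\mathcal P_x$ is the restriction to $A_{n+1}\times\{x\}$ of a Poincar\'e bundle. Put
$$B_x=\operatorname{div}\lambda_x-\min_{y\in S}\operatorname{div}\lambda_y.$$
These divisors are effective, and no component is common to all of them.

Take $N\in A_n$ and $D'\in V$ general, and let $M=N(D')$. Multiplication by an equation $s_{D'}$ of $D'$ embeds $U(N)$ in $U(M)$ with codimension at most 1. As $U(M)|_S$ has dimension $\#S-1$, the space $R(N)$ of linear relations on $U(N)|_S$ has dimension at most 2. This space contains the vector
$$\bigl(s_{D'}(x)\,\lambda_x(N(D'))\bigr)_{x\in S}.$$
As $D'$ varies, the entry at $x$ is a rational section of $\mathcal O(V_x)\otimes\alpha_N^*\mathcal P_x^{-1}$. By the universal property of $\mathcal P$, this line bundle is independent of $x$. It follows that the divisors
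$$E_x(N)=V_x+\alpha_N^*B_x,\qquad x\in S,$$
lie in a linear system of dimension at most $\dim R(N)-1\leq1$.

By \eqref{kleiman}, for general $N$ no $\alpha_N^*B_x$ shares a component with any $V_y$. By Lemma~\ref{inequiv}, the $E_x(N)$ are then distinct. General elements of $A_n$ and $A_{n+1}$ are represented by sums of members of $V$ disjoint from $D$, so they have no base point in $D$. This shows first that $\#S\geq2$, and then that $2=\dim R(N)\leq\#S-1$. So $\#S\geq3$, and any two of the $E_x(N)$ span a pencil containing the others.

A component of two of the $E_x(N)$ is therefore a component of all. Consequently, a prime divisor contained in two of the $V_x$, $x\in S$, is contained in all of them, and no two of the $B_x$ share a component. Moreover, some $B_x$ is non-zero, by Lemma~\ref{inequiv}.

\emph{Step 2: common components of the $V_x$.} Let $\Phi$ be a prime divisor of $V$, and suppose that $T=\{x\in D:\Phi\subset V_x\}$ contains two points $x,x'$. We claim that $T=D$. By Step 1, a circuit meeting $T$ twice lies in $T$.

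In any matroid, being equal or lying on a common circuit is an equivalence relation \cite[Section 4.1]{Oxl}. Here the relation is invariant under monodromy, so by primitivity any two points of $D$ lie on a circuit. If $y\in D\setminus T$, choose circuits $S\ni x,y$ and $S'\ni x',y$. Then $(S\cup S')\cap T=\{x,x'\}$. Transitivity of the relation for the matroid restricted to $S\cup S'$ gives a circuit inside $S\cup S'$ containing $x$ and $x'$. It lies in $T$, so it has only two elements, contrary to Step 1. This proves the claim.

Every point of $\Phi$ thus represents $D$. So if $\dim V\geq2$, no two of the $V_x$, $x\in D$, share a component. If $\dim V=1$, the divisors $F_x=V_x-[D]$ are pairwise disjoint. They are reduced of degree $m-1$, as $D$ is general.

For the rest of the proof, choose three points of a circuit, labelled $1,2,3$, with $B_2\neq0$.

\emph{Step 3: the case $\dim V\geq2$.} Take $N$ general. As $V_1$ is ample, $V_1\cap\alpha_N^{-1}B_2$ is non-empty, of dimension at least $\dim V-2$. By \eqref{kleiman}, applied to $(V_1\cap V_3,B_2)$ and $(V_1,B_2\cap B_3)$, it meets $E_3(N)$ in dimension at most $\dim V-3$. So some point lies on $E_1(N)$ and $E_2(N)$ but not on $E_3(N)$. This contradicts Step 1.

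\emph{Step 4: the case $\dim V=1$.} The three divisors $F_i+\alpha_N^*B_i$ lie in a linear system of dimension at most 1 for general $N$, and so for every $N$. Fix $b\in B_2$. Given $v\in F_1$, choose $N$ with $\alpha_N(v)=b$. Then $v$ lies on the first two divisors and not on the third, so the first two are equal. By disjointness, $F_1=\alpha_N^*B_2$. Hence the subset $\{v'-v:v'\in F_1\}$ of $A_0$ does not depend on $v$. This means that $F_1$ is a coset of a subgroup of order $m-1$.

There are finitely many such subgroups, and $I$ is irreducible. So there is a single subgroup of which $V_x-[a]$ is a coset for general $(a,x)\in I$. Take $x$ general and $a\neq a'$ in $V_x$. Since $m\geq3$, the cosets $V_x-[a]$ and $V_x-[a']$ meet without being equal, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{families}]
Under our assumption, $c_n\geq\min(p,2n-1)$. Then \eqref{genussum} gives $g-1\leq(p-1)+(p-3)+\dots+2=(p^2-1)/4$, contrary to hypothesis.
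\end{proof}

The families with $m=2$ are of the kind studied by Debarre and Fahlaoui \cite{DF}. We record two properties.

\begin{lemma}\label{mtwo}
In Theorem~\ref{families}, suppose that $I\to X$ has degree 2. Let $Z$ be the normalisation of $I$, with projection $\pi:Z\to A$, and let $\tau$ be the involution of $Z$ over $X$. Then $\tau$ does not preserve the subfield $\pi^*\CC(A)$, and $g\leq p(p-1)/2+1$.
\end{lemma}
\begin{proof}
If $\pi\tau=\iota\pi$ with $\iota\in\Aut A$, then $a$ and $\iota(a)$ give the same divisor. So $\iota=1$ and hence $\tau=1$, which is false.

As $p$ is prime, $(\pi,\pi\tau)$ is therefore birational onto its image, and so is the induced map $X\to\Sym^2A$. The N\'eron--Severi group of this ruled surface is generated by the class $H$ of $\{a+b:b\in A\}$ and the class $F$ of a fibre. Here $H^2=H\cdot F=1$ and $F^2=0$, and the canonical class is $F-2H$. The image of $X$ has degree $p$ against $H$, so its class is $(p+k)H-kF$ for an integer $k$. Adjunction gives $2g-2\leq p(p-1)-k(k-1)\leq p(p-1)$.
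\end{proof}

\section{Double covers}\label{secdouble}
We now show that the map $\pi$ of Lemma~\ref{mtwo} can very rarely have the shape required by Proposition~\ref{structure}.

\begin{theorem}\label{double}
Let $p\geq5$, and let $\pi:Z\to A$ be a degree $p$ morphism with $g(Z)\geq2$ and $g(A)=1$. Suppose that its monodromy group lies in $\AGL_1(\FF_p)$, and that every ramification point is totally ramified. Let $\tau$ be an involution of $Z$ that does not preserve $\pi^*\CC(A)$. Then $p=5$, $7$ or $11$, and the genus of $Z/\tau$ is at most $7$, $10$ or $13$ respectively.
\end{theorem}

Write $Z=\mathbb H/\Lambda$, with $\Lambda\subset\PSL_2(\mathbb R)$ torsion-free. Give each branch point of $\pi$ the orbifold order $p$. Then $\pi$ is an orbifold covering, so $A=\mathbb H/\Gamma$ for a Fuchsian group $\Gamma\supset\Lambda$ with $[\Gamma:\Lambda]=p$, all of whose elliptic elements have order $p$. The action of $\Gamma$ on $\Gamma/\Lambda$ is the monodromy action. Its image has order $pr$, with $r\mid p-1$.

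Lift $\tau$ to $\tilde\tau\in\PSL_2(\mathbb R)$, so that $\tilde\tau$ normalises $\Lambda$ and $\tilde\tau^2\in\Lambda$. By hypothesis, $\Gamma'=\tilde\tau\Gamma\tilde\tau^{-1}$ differs from $\Gamma$, and so $\Gamma\cap\Gamma'=\Lambda$. The difficulty is that $\Lambda$ need not be normal in $\Gamma$. The next proposition overcomes it.

\begin{proposition}\label{discrete}
The group $\Delta=\langle\Gamma,\tilde\tau\rangle$ is discrete.
\end{proposition}
\begin{proof}
It suffices to treat $\Delta_0=\langle\Gamma,\Gamma'\rangle$, which has index at most 2 and commensurates $\Lambda$. If $\Lambda$ is not arithmetic, its commensurator is discrete by Margulis' theorem \cite[Section 10.3]{MR}.

Otherwise, there is a quaternion algebra $Q$ over a totally real field $k$, split at exactly one real place, such that $\Lambda$ is commensurable with the image of the norm one group of an order. The commensurator lies in $Q^\times/k^\times$ \cite[Section 8.4]{MR}. Being finitely generated, $\Delta_0$ is integral at almost all finite places of $k$. It is therefore discrete provided it is bounded at every finite place. This is automatic where $Q$ ramifies. So suppose that $\Delta_0$ is unbounded in $\PGL_2(k_v)$, for a split place $v$ with residue field $\FF_q$.

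The groups $\Gamma$ and $\Gamma'$ are bounded at $v$, so they have non-empty fixed sets in the geometric realisation of the Bruhat--Tits tree. These sets are disjoint. Let $[y,y']$ be the shortest segment from the first to the second. It is fixed pointwise by $\Lambda$. Its direction at $y$ is not fixed by $\Gamma$, so the $\Gamma$-orbit of this direction is isomorphic to $\Gamma/\Lambda$. Hence $y$ is a vertex and $p\leq q+1$. The same reasoning applies at $y'$. An element of $\PGL_2(\FF_q)$ fixing three directions is trivial, so the monodromy group embeds in $\PGL_2(\FF_q)$.

Choose $\sigma\in\Gamma\setminus\Lambda$ and $\sigma'\in\Gamma'\setminus\Lambda$. Their fixed sets are also disjoint and joined by $[y,y']$. Thus $\gamma=\sigma\sigma'$ is hyperbolic on the tree, with translation length $2\operatorname{dist}(y,y')\geq2$. We count the $\Lambda$-orbit of $\gamma^jy$ in two ways.

Each of $\Lambda\sigma\Lambda$ and $\Lambda\sigma'\Lambda$ is a union of $r$ left cosets of $\Lambda$. So the orbit has at most $r^{2j}$ elements. On the other hand, by strong approximation \cite[Section 7.7]{MR} the closure of $\Lambda$ in $\PGL_2(k_v)$ is open, and so has finite index in the stabiliser of $y$. This stabiliser is transitive on each sphere about $y$. So the orbit has at least $cq^{2j}$ elements, with $c>0$ independent of $j$.

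We conclude that $q\leq r\leq p-1\leq q$. Hence $q=r=p-1$ is a power of 2, it is at least 4, and $\PGL_2(\FF_q)$ has an element of order $q$. This is impossible, as the Sylow 2-subgroups of $\PGL_2(\FF_q)$ are elementary abelian.
\end{proof}

This will reduce the theorem to a question about automorphism groups. The bound $p\leq11$ in the next lemma is due to Schweizer \cite{Sch}. We need the remaining primes as well, so we give a full proof.

\begin{lemma}\label{groups}
Let $W$ be a curve of genus at least 2 and $G\leq\Aut W$. Let $C\leq G$ be a non-normal subgroup of order $p\geq5$ with $g(W/C)=1$, and let $G_0$ be its normal closure. Then one of the following holds.
\begin{enumerate}
\item $p=5$, $7$ or $11$, and $2g(W)-2$ is at most $24$, $36$ or $50$ respectively.
\item $p=5$, $G_0\cong\SL_2(\FF_5)$, and $W\to W/G_0\cong\PP^1$ has signature $(3,5,5)$ or $(5,5,5)$. Accordingly, $2g(W)-2$ is $32$ or $48$.
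\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of conjugates of $C$, and $\nu=\#\Omega$. Each conjugate has $n=(2g(W)-2)/(p-1)>0$ fixed points. If $C$ normalised another conjugate $C'$, it would act faithfully, with a fixed point, on the genus 1 curve $W/C'$. This is impossible for $p\geq5$. So each element of $\Omega$, acting on $\Omega$, fixes only itself. It follows that $G_0$ is transitive on $\Omega$, that $\nu\equiv1\pmod p$, and that $\nu\geq p+1$.

Let $\bar G_0$ be the permutation group induced by $G_0$ on $\Omega$. The commutator of its kernel with any $C'\in\Omega$ lies in both groups, so it is trivial. Thus $G_0$ is a central extension of $\bar G_0$.

Let $e_i$ be the orders of the branch points of $W\to W/G_0$, and put
$$\mu=2g(W/G_0)-2+\sum(1-1/e_i)=(2g(W)-2)/|G_0|.$$
Call a branch point \emph{marked} if its inertia groups contain elements of $\Omega$, and let $s$ be the sum of $1/e_i$ over the marked points. Inertia groups are cyclic, so distinct conjugates have disjoint fixed sets. Hence $\nu n=|G_0|s$, that is,
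\begin{equation}\label{count}
\nu\mu=(p-1)s.
\end{equation}
Put $e_i^*=\frac{p+1}{2p}e_i$ at marked points, and $e_i^*=e_i$ elsewhere. Then
$$2g(W/G_0)-2+\sum\left(1-\frac1{e_i^*}\right)=\mu\left(1-\frac{\nu}{p+1}\right)\leq0.$$
There is a marked point, and each marked $e_i^*$ is a multiple of $(p+1)/2\geq3$. Since $\mu>0$, it follows that $W/G_0\cong\PP^1$, that there are three branch points, and that at most one has order 2. The triple $(e_i^*)$ is one of
$$(3,3,3),\ (2,4,4),\ (2,3,6)\quad\text{if }\nu=p+1,\qquad (2,3,3),\ (2,3,4),\ (2,3,5)\quad\text{if }\nu>p+1.$$
In particular, $p\leq11$.

\emph{Suppose $\nu=p+1$.} Then $\bar G_0$ is 2-transitive of degree 6, 8 or 12. It is generated by elements of order $p$, and its point stabiliser lies in $\AGL_1(\FF_p)$. By the list of primitive groups of small degree \cite{Sims}, it is $\PSL_2(\FF_p)$, or $\AGL_1(\FF_8)$ with $p=7$. The abelianisation of $G_0$ is generated by the image of $C$. In the first case, the normaliser of $C$ acts non-trivially on $C$, so $G_0$ is perfect, and equals $\PSL_2(\FF_p)$ or $\SL_2(\FF_p)$. In the second, the central kernel lies in the derived subgroup. As $\AGL_1(\FF_8)$ has trivial Schur multiplier, $|G_0|=56$.

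For $p=5,7,11$ there are at most $3,2,1$ marked points, so \eqref{count} gives $\mu\leq\frac25,\frac3{14},\frac5{66}$. Unless $G_0=\SL_2(\FF_p)$, we have $|G_0|\leq60,168,660$, and (1) follows. The only involution of $\SL_2(\FF_p)$ is central, so it is not part of a generating pair. For this group, therefore, $(e_i^*)=(3,3,3)$ and $p=5$. The signature $(3,3,5)$ gives $2g(W)-2=16$, and the other two signatures give (2).

\emph{Suppose $\nu>p+1$.} Then $p\neq11$. If $p=7$, the signature is $(2,3,7)$, so $W$ is a Hurwitz curve. The Castelnuovo--Severi inequality, applied to the quotients by two conjugates of $C$, gives $g(W)\leq2p+(p-1)^2=50$. The Hurwitz curves in this range have genus 3, 7, 14 or 17 \cite{Con}, so (1) holds.

If $p=5$, the signature is $(2,5,5)$ or $(2,4,5)$, and \eqref{count} together with $\nu\equiv1\pmod5$ gives $\nu=16$. A block containing $C$ has size dividing 16 and congruent to 1 modulo 5, so $\bar G_0$ is primitive. The primitive groups of degree 16 other than $A_{16}$ and $S_{16}$ are affine \cite{Sims}. Since $C$ is normal in a point stabiliser and its conjugates generate, $\bar G_0=\FF_2^4\rtimes C$. The quotient of order 5 excludes the signature $(2,4,5)$.

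So $G_0=\langle t,\sigma\rangle$ with $t^2=\sigma^5=(t\sigma)^5=1$. The involutions $t_j=\sigma^jt\sigma^{-j}$ generate a normal subgroup of index 5, and $t_0t_1t_2t_3t_4=1$. The commutators $[t_i,t_j]$ are central, have order at most 2, and depend only on $\pm(i-j)$ modulo 5. Expanding $(t_0t_1t_2t_3)^2=1$ gives $[t_0,t_1]=[t_0,t_2]$. Hence $|G_0|\leq5\cdot2^5$. As $\mu=1/10$, we get $2g(W)-2\leq16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{double}]
By Proposition~\ref{discrete}, $\Lambda$ has finite index in $\Delta$. Let $\Lambda_0$ be its normal core, and put $W=\mathbb H/\Lambda_0$. Let $G\supset H\supset L$ be the quotients of $\Delta\supset\Gamma\supset\Lambda$ by $\Lambda_0$.

Consider the graph with vertex set $G/H$ whose edges are the translates of $\{H,\tilde\tau H\}$. It is connected of valency $p$, and $G$ acts faithfully and arc-transitively. The stabiliser $H$ acts on the neighbours of its vertex through the monodromy group, which is solvable. Filtering $H$ by the pointwise stabilisers of balls shows that $H$ is solvable. For a finite connected arc-transitive graph of prime valency $p\geq5$, a solvable vertex stabiliser has the form $(C_p\rtimes C_a)\times C_b$ with $b\mid a\mid p-1$. This is a theorem of Guo, Hou and Xu \cite{GHX}, refining one of Weiss.

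So $H$ has a normal Sylow subgroup $C$ of order $p$. It contains all point stabilisers of $H$ on $W$. Thus $W/C\to W/H=A$ is unramified, and $g(W/C)=1$. If $\tilde\tau$ normalised $C$, then $C$ would lie in $H\cap\tilde\tau H\tilde\tau^{-1}=L$, whose order is prime to $p$. So Lemma~\ref{groups} applies. Since $W\to Z/\tau$ has degree $2|L|$, Riemann--Hurwitz gives the stated bounds in case (1), and also in case (2) when $L\neq1$.

In the remaining case, $W=Z$ and $G=\langle C,\tau\rangle$. As $\tau$ does not normalise $C$, it is not the central involution of $G_0$. So $G=G_0\rtimes\langle\tau\rangle$ has order 240. Write $(e,5,5)$ for the signature of $G_0$. The involution induced on $W/G_0$ exchanges two branch points and fixes the third. Hence $G$ has signature $(2,5,2e)$, and the inertia generators of orders 2 and $2e$ lie outside $G_0$. In particular, some involution $z\notin G_0$ commutes with an element of order $e$.

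The group $G/\{\pm1\}$ is $A_5\times C_2$ or $S_5$. In the first case, $z$ maps to the central involution, and so centralises the perfect group $G_0$. Then every involution of $G=G_0\times\langle z\rangle$ is central, which is false for $\tau$.

So $G/\{\pm1\}=S_5$, the image of $z$ is a transposition, and $e=3$. The involutions outside $G_0$ are the 20 lifts of transpositions. They are all conjugate: if $z'$ lifts a transposition disjoint from the image of $z$, then $zz'\in\SL_2(\FF_5)$ has order 4, so $z'zz'=-z$. Between them they have $240/2+240/6=160$ fixed points, and so $\tau$ has 8. Now $32=2(2g(Z/\tau)-2)+8$ gives $g(Z/\tau)=7$.
\end{proof}

\section{Curves of large genus}\label{secmain}
We return to the number field $K$. Let $\Sigma\subset\Sym^pX(K)$ be the set of cyclic points of degree $p$. All but finitely many of them lie on the positive-dimensional irreducible components of the Zariski closure $\overline\Sigma$.

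\begin{lemma}\label{transitive}
Each such component $V$ is a transitive family, and has a member of the form $pP$ with $P\in X(\bar K)$.
\end{lemma}
\begin{proof}
As $V$ has dense rational points, it is geometrically irreducible. Over a smooth dense open subset of $V$, the incidence cover is \'etale. It is connected over $K$, since it has a connected fibre. Its geometric components are conjugate, so all have degree $1$ or $p$. In the first case, infinitely many points of $X$ would be defined over one number field, contrary to Faltings' Theorem. So $V$ is a transitive family.

The second assertion reflects the fact, also exploited in \cite{VV}, that ramification in a cyclic extension of prime degree is total. Let $\hat V\subset X^p$ be the preimage of $V$. If no $pP$ lies in $V$, then $C_p$ acts freely on $\hat V$ by cyclic shifts. So $\hat V\to\hat V/C_p$ is a finite \'etale map of projective schemes. Each cyclic point in $V$ gives a $K$-point $(P,\sigma P,\dots,\sigma^{p-1}P)$ of the quotient, where $\sigma$ generates the Galois group, and its fibre has residue field $K(P)$. By the Chevalley--Weil theorem, only finitely many fields occur. This again contradicts Faltings' Theorem.
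\end{proof}

\begin{proposition}\label{trichotomy}
Suppose $g>(p^2+3)/4$, and let $V$ be a positive-dimensional component of $\overline\Sigma$. Then one of the following holds.
\begin{enumerate}
\item $V$ is the family of fibres of an admissible morphism from $X$.
\item $V$ lies in a base-point-free system $|pP|$ of dimension at least 2, and $g\leq(p-1)(p-2)/2$.
\item $p=3$, $g=4$, and a double cover of $X$ has an admissible morphism of degree 3.
\end{enumerate}
\end{proposition}
\begin{proof}
By Faltings' Theorem, the image $A$ of $V$ in $W^{(p)}_X$ is a translate of an abelian variety. If $V$ is a smooth curve and $I\to X$ has degree 1, we obtain a $K$-morphism $X\to V$ whose fibres are the members of $V$. It is admissible by Lemma~\ref{fibres}, so (1) holds.

If $A$ is a point, Lemma~\ref{transitive} shows that $V$ lies in a base-point-free system $|pP|$. If this is a pencil, we are in the situation just described. Otherwise, as $p$ is prime, a base-point-free net in $|pP|$ maps $X_{\bar K}$ birationally onto a plane curve of degree $p$. This gives (2).

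If $\dim A>0$, Theorem~\ref{families} leaves only the case where $V\cong A$ is a curve and $I\to X$ has degree 2. The curve $Z$ and the map $\pi$ of Lemma~\ref{mtwo} are then defined over $K$. Almost every fibre of $\pi$ maps isomorphically to the corresponding divisor on $X$, so $\pi$ is admissible by Lemma~\ref{fibres}. If $p\geq5$, then Proposition~\ref{structure} and Lemma~\ref{mtwo} supply the hypotheses of Theorem~\ref{double}. Its bounds $7,10,13$ contradict $g>(p^2+3)/4$. So $p=3$, and Lemma~\ref{mtwo} gives $g=4$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{refined}]
Under the hypotheses of either theorem, $g>(p^2+3)/4$, and cases (2) and (3) are excluded. So each of the finitely many positive-dimensional components of $\overline\Sigma$ is as in (1). Conversely, an admissible morphism gives infinitely many cyclic points by Lemma~\ref{fibres}.
\end{proof}

Corollary~\ref{congruence} follows by reducing the genus formula of Proposition~\ref{structure} modulo $(p-1)/2$, since $(g(Y),g(Y_f))$ is $(1,1)$, $(0,1)$ or $(0,0)$.

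\section{Cubic points in genus 3 or 4}\label{seccubic}

\begin{proof}[Proof of Theorem~\ref{genus4}]
For $p=3$ and $g\geq4$, Proposition~\ref{trichotomy} applies, and its case (2) cannot occur. This gives one implication, and Lemma~\ref{push} gives the other.
\end{proof}

We next verify that the double cover is really needed. The device of pushing cyclic points through the quotient by an involution is taken from Rawson's genus 3 example \cite[Section 5]{Raw24}.

\begin{proposition}\label{sharp3}
The curve of Example~\ref{ex4} has genus 4, infinitely many cyclic cubic points over $K=\QQ(\zeta_3)$, and no admissible morphism of degree 3.
\end{proposition}
\begin{proof}
Let $q(x)=x^3-x+1$, and let $Z$ be the curve $y_1^3=q(x)$, $y_2^3=q(-x)$. It is a Galois cover of the $x$-line of degree 9, with six branch points of order 3, so it has genus 10. The involution $\tau(x,y_1,y_2)=(-x,y_2,y_1)$ fixes three points over $0$ and three over $\infty$. Hence $Z/\tau$ has genus 4. The invariant functions $u=(y_1+y_2)/2$ and $w=(y_1-y_2)/(2x)$ satisfy
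$$u^3+3uw^2x^2=1,\qquad3u^2w+w^3x^2=x^2-1.$$
So they generate the function field of $Z/\tau$, and eliminating $x^2$ gives the equation of $X$. This has bidegree $(3,3)$ and geometric genus 4, so it is smooth.

The map from $Z$ to $E:y_1^3=q(x)$ is cyclic over $K$. The curve $E$ has $j$-invariant 0, so its torsion subgroup over $\QQ$ has order at most 6. It has a rational point at infinity, and rational points with $x=0,\pm1,-\frac43,-\frac76,\frac9{28}$. So it has positive rank, and Lemma~\ref{push} gives infinitely many cyclic cubic points on $X$.

Let $f:X\to Y$ be admissible. By Proposition~\ref{structure}, it has a totally ramified point. If $Y=\PP^1$, then $f$ is $u$ or $w$ up to an automorphism of $\PP^1$. The fibres of these maps are given by
$$(8u^3+1)w^3+3uw^2+(u^3-1),\qquad(8w^3+1)u^3+3w^2u+(w^3-1).$$
A binary cubic with a missing middle term is a cube only if it is a monomial. That happens for no value of the parameter, including $\infty$.

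So $Y$ has genus 1, and a non-zero regular differential on $Y$ pulls back to a differential $\theta$ with only double zeros. Consider the automorphism $\rho(u,w)=(\zeta_3u,\zeta_3w)$. In terms of $r=w/u$, the quotient $X'=X/\rho$ is the genus 2 curve
$$v^2=(r^3+3r^2+1)^2+32r^3.$$
Modulo 7, which splits in $K$, this sextic has irreducible factors $r+2$ and $r^5+4r^4+r^3+4r^2+5r+4$. So the Galois group of $K$ acts irreducibly on $J_{X'}[2]$, and $J_{X'}$ is simple over $K$. The homomorphism $J_{X'}\to J_X\to J_Y$ is therefore zero. Equivalently, $\theta$ has trace zero under $\rho$.

The regular differentials on $X$ have basis $\eta,u\eta,w\eta,uw\eta$, where $\eta=du/(24u^3w^2+3w^2+6uw)$. Those of trace zero are spanned by $\eta$ and $uw\eta$. So the divisor of $\theta$ is cut out by $uw=c$ for some $c\in\PP^1$. For $c=0,\infty$, this divisor is reduced. Otherwise it is given by
$$u^6+(8c^3-1)u^3+3c^2u^2+c^3=0.$$
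A monic sextic which is a square and has no $u^5$ or $u^4$ term has no $u^2$ term either. So this polynomial is not a square, a contradiction.
\end{proof}

In genus 3, Rawson assumes both the Bombieri--Lang conjecture and that the Jacobian contains no elliptic curve. The second assumption can be dropped if covers of any degree are allowed.

\begin{theorem}\label{genus3}
Let $g=3$, and assume that surfaces and threefolds of general type over $K$ do not have dense rational points. Then $X$ has infinitely many cyclic cubic points if and only if it is dominated by a curve with an admissible morphism of degree 3.
\end{theorem}
\begin{proof}
One implication is Lemma~\ref{push}. For the other, let $U\subset X^3/C_3$ be a positive-dimensional component of the closure of the $K$-points given by cyclic cubic points. As in Lemma~\ref{transitive}, both $U$ and its preimage $\hat U\subset X^3$ are geometrically irreducible. If $U$ is a curve, the normalisation of $\hat U\to U$ is admissible, and we are done. Since $X^3/C_3$ is of general type \cite{Raw22}, it remains to show that $U$ is of general type when it is a surface.

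The image of $U$ in $\Pic^3X$ is a translate of an abelian variety. The positive-dimensional fibres of the Abel--Jacobi map are lines lying over the genus 3 curve $\{K_X-P\}$, so this image is a surface. The classes $3P$ lie in no translate of a proper abelian subvariety. Hence $\hat U$ meets the small diagonal in a finite set.

A divisorial valuation of $\CC(\hat U)$ that ramifies over $\CC(U)$ is thus centred at a point $(P,P,P)$. Take local coordinates $\xi_0,\xi_1,\xi_2$ on $X^3$ there which are eigenfunctions for the three characters of $C_3$. Those not vanishing on $\hat U$ have positive valuations, distinct modulo 3. So each $d\xi_i\wedge d\xi_j$ vanishes to order at least 2, which is the multiplicity of the ramification divisor. Consequently, $C_3$-invariant homogeneous polynomials in the global 2-forms of $X^3$ descend to regular pluricanonical forms on a resolution of $U$. These 2-forms define the Gauss map of $\hat U\subset J_X^3$. It is generically finite, because $\hat U$ contains no translate of a non-zero abelian variety \cite[Section 4]{GH}. So $U$ is of general type.
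\end{proof}

\section{Curves with genus $g_p$}\label{secsharp}
Proposition~\ref{sharp3} is the case $p=3$ of Theorem~\ref{sharp}. The two propositions below give the other cases.

\begin{proposition}
The conclusion of Theorem~\ref{main} with $p=5$ fails for some curve of genus 7.
\end{proposition}
\begin{proof}
The 5-cycles $(1\,2\,3\,4\,5)$ and $(1\,2\,4\,5\,3)$ generate $A_5$, and their product is a 5-cycle. So there is an $A_5$-cover $Z\to\PP^1$ with signature $(5,5,5)$, and $g(Z)=13$. Each of the six subgroups $C=\langle\sigma\rangle$ of order 5 has 6 fixed points, so $g(Z/C)=1$. Choose an involution $\tau\in A_5$ that does not normalise $C$. It acts freely, so $X=Z/\tau$ has genus 7. Take a number field over which $Z$ and the action are defined and $Z/C$ has positive rank.

By Lemma~\ref{push}, the images of the $C$-orbits form an irreducible curve $V\subset\Sym^5X$ containing infinitely many cyclic points. For general $z\in Z$, the images of $Cz$ and $C\tau z$ share a point. They are distinct, since equality would give $\sigma\tau\in C\cup\tau C$. So $V$ is not the family of fibres of a morphism, and it meets each such family in a finite set.
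\end{proof}

\begin{proposition}
For $p\geq7$, there is a smooth plane curve of degree $p$ over $\QQ(\zeta_p)$ with infinitely many cyclic points of degree $p$ and no admissible morphism of degree $p$.
\end{proposition}
\begin{proof}
We start from a member of a well-known family of curves with two cyclic $p$-gonal maps:
$$Z:\ x^py^p+1=2(x^p+y^p)\quad\text{in }\PP^1\times\PP^1.$$
The map $x$ is cyclic of degree $p$ with $2p$ branch points. So $g(Z)=(p-1)^2$, and $Z$ is smooth. Exchanging $x$ and $y$ fixes $2p$ points. The quotient $X\subset\Sym^2\PP^1=\PP^2$ therefore has degree $p$ and genus $(p-1)(p-2)/2$, and is smooth. By Lemma~\ref{push}, it has infinitely many cyclic points of degree $p$.

In the coordinates $(s:v:w)=(x+y:xy:1)$, its equation is
$$F=v^p+w^p-2\,T(s,vw),\qquad\text{where }T(x+y,xy)=x^p+y^p.$$
The monomials $s^p$, $v^p$, $w^p$ and $s^{p-2}vw$ all occur in $F$. The map $\rho(s,v,w)=(s,\zeta_pv,\zeta_p^{-1}w)$ preserves $F$. Its fixed points in $\PP^2$ are the three coordinate points, none of which is on $X$.

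Suppose $f:X\to Y$ is admissible. Since $p-1$ does not divide $2g-2=p(p-3)$, Proposition~\ref{structure} shows that $Y=\PP^1$. It also shows that $f$ has at least $p-2$ totally ramified points. We now work over $\CC$. A general fibre of $f$ fails to impose independent conditions on curves of degree $p-3$. As $p\leq2(p-3)+1$, at least $p-1$ of its points are collinear \cite[Proposition 1]{EGH}. So the fibre has the form $H-P+Q$, with $H$ a line section, and $P=Q$ because otherwise $Q$ would be a base point. Thus $f$ is the projection from a point $O\notin X$.

Call a line \emph{total} if it meets $X$ in a single point. At least $p-2$ total lines pass through $O$. Each total line contributes $p-2$ to the $3p(p-2)$ flexes of $X$, so there are at most $3p$ of them, and $\rho$ permutes them freely. They include the $2p$ lines $\{a+b:b\in\PP^1\}$, where $a$ is a branch point of $x$. At most two of these $2p$ lines pass through any point.

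Suppose $\rho(O)\neq O$. Each of the $p$ points in the orbit of $O$ lies on at least $p-4$ of the remaining total lines, which number at most $p$. Counting pairs of lines gives $p\binom{p-4}{2}\leq\binom p2$. This forces $p=7$, with equality. The seven points and seven lines then form a Fano plane, which does not embed in $\PP^2(\CC)$.

So $O$ is a coordinate point, and at least $p$ total lines pass through it. Choose new coordinates in which $O=(0:0:1)$ and $F=z^p+a_2z^{p-2}+\dots+a_p$, with $a_j$ a binary form of degree $j$. Every $a_j$ vanishes on each total line through $O$, so $a_j=0$ for $j<p$. Hence one of $\partial F/\partial s$, $\partial F/\partial v$ and $\partial F/\partial w$ is a power of a linear form. This derivative is an eigenvector of $\rho$, so the linear form is one too, and is a multiple of $s$, $v$ or $w$. But none of the three derivatives is a monomial. This contradiction shows that $f$ does not exist.
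\end{proof}

\begin{thebibliography}{GHX15}
\bibitem[AH91]{AH} D. Abramovich and J. Harris, \emph{Abelian varieties and curves in $W_d(C)$}, Compositio Math. 78 (1991).
\bibitem[Con90]{Con} M. Conder, \emph{Hurwitz groups: a brief survey}, Bull. Amer. Math. Soc. 23 (1990).
\bibitem[DF93]{DF} O. Debarre and R. Fahlaoui, \emph{Abelian varieties in $W^r_d(C)$ and points of bounded degree on algebraic curves}, Compositio Math. 88 (1993).
\bibitem[DN19]{DN} M. Derickx and F. Najman, \emph{Torsion of elliptic curves over cyclic cubic fields}, Math. Comp. 88 (2019).
\bibitem[Dol26]{Dol} M. Dolorfino, \emph{The infinitude of degree five solvable points on curves}, arXiv:2611.40434.
\bibitem[EGH96]{EGH} D. Eisenbud, M. Green and J. Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. 33 (1996).
\bibitem[Fal94]{Fal} G. Faltings, \emph{The general case of S. Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994.
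\bibitem[GH79]{GH} P. Griffiths and J. Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).
\bibitem[GHX15]{GHX} S.-T. Guo, H. Hou and Y. Xu, \emph{A note on solvable vertex stabilizers of $s$-transitive graphs of prime valency}, Czechoslovak Math. J. 65 (2015), 781--785.
\bibitem[KS24]{KS} M. Khawaja and S. Siksek, \emph{A single source theorem for primitive points on curves}, arXiv:2401.03091.
\bibitem[KV25]{KV} B. Kadets and I. Vogt, \emph{Subspace configurations and low degree points on curves}, Adv. Math. 460 (2025), 110021.
\bibitem[MR03]{MR} C. Maclachlan and A. W. Reid, \emph{The Arithmetic of Hyperbolic 3-Manifolds}, Springer, 2003.
\bibitem[Oxl11]{Oxl} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.
\bibitem[Raw22]{Raw22} J. Rawson, \emph{Some obstructions to solvable points on higher genus curves}, arXiv:2211.10367.
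\bibitem[Raw24]{Raw24} J. Rawson, \emph{Cyclic cubic points on higher genus curves}, arXiv:2405.13743.
\bibitem[Sch12]{Sch} A. Schweizer, \emph{On the uniqueness of $(p,h)$-gonal automorphisms of Riemann surfaces}, arXiv:1203.4053.
\bibitem[Sim70]{Sims} C. C. Sims, \emph{Computational methods in the study of permutation groups}, Computational Problems in Abstract Algebra, Pergamon, 1970.
\bibitem[VV26]{VV} B. Viray and I. Vogt, \emph{Likely and unlikely ramification of algebraic points on curves}, arXiv:2610.17262.
\end{thebibliography}

\end{document}
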